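# A short proof of noncommutative Pierce duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice proved that Steinberg semigroups are equivalent to ample category bundles, and Steinberg rings to ample ringoid bundles. We give a short proof of both equivalences, including all morphisms, from classical Stone duality. Each stalk of a Steinberg semigroup is a union of "lines" that meet only at zero. These lines are the arrows of the base groupoid, and the bundle is the tautological one.

## 1. Introduction

**Previous results.** Bice's theorem [2] extends the duality of Pierce [14] and Dauns–Hofmann [7] for biregular rings, as well as Lawson's noncommutative Stone duality [12]. To my knowledge, [2] contains the only previous proof in this generality.

That proof develops a calculus for a domination relation (§§3–5). It obtains a groupoid of ultrafilters from the coset groupoid of [3] (§6), and builds the fibres from equivalence relations attached to filters (§§7–8). It then proves a representation theorem (§9), and constructs an inverse functor and two natural isomorphisms, using a reconstruction argument from [4] (§10). The ring case requires a further inductive proof that the expectation is nondegenerate (§11).

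Related theorems treat twisted Steinberg algebras over a fixed commutative ring [1, 6], untwisted Steinberg algebras of semicategories [5], skew inverse semigroup rings [10] and Boolean restriction semigroups [11].

**What is new.** The theorem is Bice's. The contribution here is a proof with three simplifications.

1. Both the groupoid and its fibres come from one observation about stalks (Lemma 5). An arrow is a set of germs, and it is its own fibre. Cosets and filters for domination are not needed.
2. Morphisms are handled entirely between concrete bundles, by proving that the section functor is fully faithful. No inverse functor or naturality needs checking.
3. For rings, a germ is the sum of its components along the lines. This replaces the nondegeneracy argument.

Beyond elementary properties of local homeomorphisms and étale groupoids, the only result we quote is classical Stone duality.

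**Sources of ideas.** The stalks are Pierce's. Germ constructions are standard; see [8, 11]. The sets $nD$ below are analogues of Exel's slices [9]. The expression $n\Phi(n^*a)$ is familiar from Leech [13] and Renault [15], and is also used in [2]. The elementary facts in Sections 3 and 4 and Lemma 8 have counterparts in [2]. All are proved here.

## 2. Definitions and statement

### Algebra

Let $S$ be a semigroup with zero, $Z$ a nonempty subsemigroup, and $\Phi:S\to S$ a map with image $D$. For $a,b\in S$, write

- $a\le b$ if $yb=ya=a=az=bz$ for some $y,z\in Z$;
- $a\perp b$ if $ya=a=az$ and $yb=0=bz$ for some $y,z\in Z$;
- $a<b$ if some $t\in S$ satisfies $at,ta\in D$, $bt,tb\in Z$ and $bta=a=atb$.

The triple $(S,Z,\Phi)$ is a **Steinberg semigroup** if the following hold for all $a,b,t\in S$, $d\in D$ and $y,z\in Z$.

- **(A1)** $\Phi(d)=d$, $\Phi(da)=d\Phi(a)$ and $\Phi(ad)=\Phi(a)d$.
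- **(A2)** $\Phi(ta)t=t\Phi(at)$.
- **(A3)** $Z$ consists of central idempotents of the semigroup $D$.
- **(A4)** If $ab,ba\in Z$, then $aZb\subseteq Z$.
- **(A5)** If $ab\in Z$, then $\Phi(a)b,\ a\Phi(b)\in Z$.
- **(A6)** There is $c\in S$ with $a<c$.
- **(A7)** If $a\perp b$, then a supremum $a\vee b$ for $\le$ exists.
- **(A8)** If $y\perp z$, then $y\vee z\in Z$ and $d(y\vee z)=dy\vee dz$.
- **(A9)** If $y\le z$, then $yw=0$ and $y\vee w=z$ for some $w\in Z$.

A morphism is a homomorphism that preserves zero and orthogonal suprema, maps $Z$ into $Z'$, and intertwines $\Phi$ with $\Phi'$. This defines the category $\mathbf{SS}$.

A **Steinberg ring** $(A,S,Z,\Phi)$ consists of a ring $A$, multiplicative subsemigroups $Z\subseteq S\subseteq A$ containing $0$, and an additive map $\Phi:A\to S$ with image $D$, such that:

- every element of $A$ is a finite sum of elements of $S$;
- (A1)–(A5) hold, with $a$ ranging over $A$ in (A1) and (A2);
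- for $y,z\in Z$, we have $y+z\in Z$ if $y\perp z$, and $z-y\in Z$ if $y\le z$;
- if $a\perp b$ in $S$, then $a,b<c$ for some $c\in S$.

A morphism is a ring homomorphism that maps $S$ into $S'$ and $Z$ into $Z'$, and intertwines $\Phi$ with $\Phi'$. This defines $\mathbf{SR}$.

### Bundles

We write $\mathsf s,\mathsf r$ for source and range. A *slice* is a set on which both are injective. An *ample groupoid* is an étale groupoid with a basis of compact open sets. It may be empty.

An **ample category bundle** is a functor $\rho:C\to G$ from a topological category to a Hausdorff ample groupoid such that:

- $\rho$ is a local homeomorphism and is bijective on units;
- every fibre contains an invertible element;
- there is a continuous section $g\mapsto0_g$ with $c0_g=0_{\rho(c)g}$ and $0_gc=0_{g\rho(c)}$ whenever these are defined;
- the unit $1_x$ over each $x\in G^0$ differs from $0_x$.

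The space $C$ need not be Hausdorff. The bundle is an **ample ringoid bundle** if its fibres are abelian groups, addition and negation are continuous, and products distribute over sums. Distributivity forces $0_g$ to be the additive zero.

A **Pierce morphism** $(\beta,\phi)$ from $\rho:C\to G$ to $\rho':C'\to G'$ consists of the following.

- A proper continuous functor $\phi:H\to G$, defined on an open subgroupoid $H\subseteq G'$. It must be *star-bijective*: for $y\in H^0$, each arrow with source $\phi(y)$ has exactly one lift with source $y$.
- A continuous functor $\beta:\{(h,c)\in H\times C:\phi(h)=\rho(c)\}\to C'$ with $\rho'(\beta(h,c))=h$ and $\beta(h,0_{\phi(h)})=0_h$.

Its composite with a following morphism $(\beta',\phi')$ consists of $\phi\circ\phi'$, defined on $\phi'^{-1}(H)$, and $(k,c)\mapsto\beta'(k,\beta(\phi'(k),c))$. This defines $\mathbf{ACB}$. Taking ringoid bundles and fibrewise additive $\beta$ defines $\mathbf{ARB}$.

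*Two conventions.* Properness of $\phi$ and the condition $0_x\ne1_x$ are used in [2, §10], although the definitions in its arXiv text omit them. Both are necessary for the theorem below. Pullback along the map from an infinite discrete space to a point does not preserve compact supports. Without the second condition, $\mathrm{id}_G$ would be a bundle whose only section is zero, for every $G$.

### The theorem

Sections are henceforth continuous, and $\operatorname{supp}a=\{g:a(g)\ne0_g\}$. Let $\Gamma(\rho)$ be the set of sections whose support is a compact slice. Define $(ab)(gh)=a(g)b(h)$ for composable $g\in\operatorname{supp}a$ and $h\in\operatorname{supp}b$, and let $ab$ vanish elsewhere.

Take $Z$ to consist of the characteristic sections $1_K$ of compact open sets $K\subseteq G^0$. These are the members of $\Gamma(\rho)$ whose nonzero values are units. Take $\Phi(a)=a|_{G^0}$, where restrictions are always extended by zero.

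For a ringoid bundle, let $\mathcal C(\rho)$ be the set of all compactly supported sections, with pointwise addition and convolution $(ab)(k)=\sum_{gh=k}a(g)b(h)$. Equip it with $S=\Gamma(\rho)$, and with $Z$ and $\Phi$ as above.

A Pierce morphism induces a map $\pi$ on sections by

$$
\pi(a)(h)=\begin{cases}\beta(h,a(\phi(h)))&h\in H,\\0_h&h\notin H.\end{cases}\tag{1}
$$

**Theorem (Bice).** *These constructions are equivalences of categories*
$$\Gamma:\mathbf{ACB}\to\mathbf{SS},\qquad \mathcal C:\mathbf{ARB}\to\mathbf{SR}.$$

We use **Stone duality** in the following form [16; 11, §2]. A generalized Boolean algebra $Z$ is a distributive lattice with $0$ in which every interval $[0,z]$ is complemented. Its prime filters form a Hausdorff space $X$ with basis $X_z=\{x:z\in x\}$. The map $z\mapsto X_z$ is a lattice isomorphism onto the compact open subsets of $X$. Conversely, in a Hausdorff space with a basis of compact open sets, each prime filter of compact open sets consists of those containing a unique point.

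## 3. Two algebraic lemmas

Assume (A1)–(A6). Let $N$ be the set of $n\in S$ for which some $n^*\in S$ satisfies
$$nn^*n=n,\qquad n^*nn^*=n^*,\qquad nn^*,\,n^*n\in Z.$$
The element $n^*$ is unique: if $u$ and $v$ both qualify, commutativity of $Z$ gives
$$u=(un)(vn)u=vnu=v(nu)(nv)=v.$$
By (A4), $nZn^*$ and $n^*Zn$ lie in $Z$. Hence $N$ is a subsemigroup containing $Z$, with $(mn)^*=n^*m^*$. For $n\in N$, put
$$P_na=n\Phi(n^*a)\in nD.$$
By (A1), $P_n(ad)=(P_na)d$ for $d\in D$.

**Lemma 1.** *Let $n\in N$.*

1. *$S=ND$ and $Dn\subseteq nD$.*
2. *If $a\in nD$ and $z\in Z$, then $n^*a\in D$ and*
$$a=nn^*a=an^*n=P_na,\qquad za=a(n^*zn),\qquad az=(nzn^*)a.$$
3. *$a\le b\iff a\in bZ\iff a\in Zb$. This is a partial order compatible with multiplication.*
4. *$P_na\in aZ$ for every $a\in S$.*

*Proof.* (1) If $t$ witnesses $a<b$, then $btb\in N$, with $(btb)^*=tbt$, and $a=(btb)(ta)\in ND$. For $d\in D$, (A1) and (A2) give
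$$\Phi(n^*dn)=\Phi(n^*dn)n^*n=n^*\Phi(dnn^*)n=n^*dn.$$
Thus $dn=dnn^*n=n(n^*dn)\in nD$.

(2) Write $a=nd$ and use (A3).

(3) Parts (1) and (2) give $bZ=Zb\ni b$ for every $b$. The assertions follow because $Z$ consists of commuting idempotents.

(4) Write $n^*a=md$ with $m\in N$ and $d\in D$. By (A5), $e=m^*\Phi(m)$ lies in $Z$, and by (A1), $me=\Phi(m)$. Therefore $\Phi(n^*a)=med=n^*ae$, and $P_na=nn^*ae\in aZ$. ∎

**Lemma 2.** *In a Steinberg semigroup, $Z$ is a generalized Boolean algebra, and $a(y\vee z)=ay\vee az$ for all $a\in S$ and $y,z\in Z$.*

*Proof.* In $Z$, meets are products and $y\perp z$ means $yz=0$. Also $0\in Z$ by (A9). Given $y$ and $z$, let $w$ be a complement of $yz$ in $z$, as in (A9). Then $yw=0$, and the pairs $\{y,z\}$ and $\{y,w\}$ have the same upper bounds. So $y\vee z=y\vee w$ exists and lies in $Z$.

Clearly $ay,az\le a(y\vee z)$. Suppose that $ay,az\le c$. Choose $n$ with $a\in nD$ and put $d=n^*a$. Then $dy,dw\le n^*c$, so (A8) gives $d(y\vee w)\le n^*c$. Multiplying by $n$ yields $a(y\vee z)\le nn^*c\le c$. This proves the formula. Taking $a\in Z$ shows that $Z$ is distributive. ∎

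## 4. The section functor

Fix an ample category bundle $\rho:C\to G$. Since $\rho$ is a local homeomorphism, sections have open images, and two continuous lifts of the same map agree on an open set. In particular, supports are closed.

Since $G$ is Hausdorff, $G^0$ and all compact open sets are clopen. Sections over them therefore extend by zero, and every element of $C$ is a value of a member of $\Gamma(\rho)$. The map $x\mapsto1_x=\mathsf s(0_x)$ is continuous.

If sections $a,b$ satisfy $b(g^{-1})=a(g)^{-1}$ at one point $g$, then they do so nearby, by the fact about lifts applied to their two pointwise products. Thus a section is invertible on an open set, and its pointwise inverse is continuous.

Call $n\in\Gamma(\rho)$ *nonsingular* if all its nonzero values are invertible. Zeros are not invertible, so its support $U_n$ is a compact open slice. These sets form a basis of $G$.

**Lemma 3.** *Every compact slice $K$ lies in some $U_n$.*

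*Proof.* Cover $K$ by $U_{n_1},\dots,U_{n_k}$, and restrict the $n_i$ to make these sets disjoint. The compact sets $K_i=K\cap U_{n_i}$ have pairwise disjoint sources and pairwise disjoint ranges. In $G^0$, choose pairwise disjoint compact open sets $V_i\supseteq\mathsf s(K_i)$, and likewise $W_i\supseteq\mathsf r(K_i)$. Patch together the restrictions of the $n_i$ to $U_{n_i}\cap\mathsf s^{-1}(V_i)\cap\mathsf r^{-1}(W_i)$. ∎

If $a,b$ are supported in slices $U,V$, then $ab$ is supported in $UV$, and

$$(ab)(gh)=a(g)b(h)\qquad(g\in U,\ h\in V\text{ composable}).\tag{2}$$

By Lemma 3 we may take $U$ and $V$ compact open. Then (2) shows that $\Gamma(\rho)$ is a semigroup.

**Proposition 4.** *$\Gamma$ is a functor $\mathbf{ACB}\to\mathbf{SS}$. In $\Gamma(\rho)$, the set $N$ consists of the nonsingular sections, and*
$$U_{mn}=U_mU_n,\qquad U_{n^*}=U_n^{-1},\qquad P_na=a|_{U_n}.$$

*Proof.* (A1) and (A3) hold pointwise. Both sides of (A2) take the value $t(g)a(g^{-1})t(g)$ at $g$. Each of $azb$, $\Phi(a)b$ and $a\Phi(b)$ is obtained from $ab$ by replacing some values with zero. This gives (A4) and (A5).

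A nonsingular $n$ lies in $N$, with $n^*(g)=n(g^{-1})^{-1}$ on $U_n^{-1}$. Conversely, let $n\in N$ and $n(g)\ne0_g$. Since $nn^*n=n$, the characteristic sections $n^*n$ and $nn^*$ equal $1$ at $\mathsf s(g)$ and $\mathsf r(g)$ respectively. Hence $n^*(g^{-1})$ is inverse to $n(g)$. The displayed formulas now follow from (2). Moreover, $n^*$ witnesses $a<n$ whenever $\operatorname{supp}a\subseteq U_n$, so Lemma 3 gives (A6).

Next, $a\le b$ exactly when $a=b$ on $\operatorname{supp}a$. Necessity is clear. For sufficiency, take $U_n\supseteq\operatorname{supp}b$ and a compact open $K$ with
$$\operatorname{supp}a\subseteq K\subseteq U_n\cap\{g:a(g)=b(g)\}.$$
Then $a=b1_{\mathsf s(K)}$.

Disjoint compact subsets of $G^0$ are separated by compact open sets. So $a\perp b$ exactly when their supports have disjoint sources and disjoint ranges. In that case, the section equal to $a$ off $\operatorname{supp}b$ and to $b$ off $\operatorname{supp}a$ belongs to $\Gamma(\rho)$ and is their supremum. This proves (A7), and (A8) and (A9) follow pointwise.

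Finally, let $(\beta,\phi)$ be a Pierce morphism. Star-bijectivity implies that preimages of slices are slices, that $\phi^{-1}(G^0)=H^0$, and that $\phi^{-1}(UV)=\phi^{-1}(U)\phi^{-1}(V)$. Preimages of compact open sets are compact open. Thus (1) maps $\Gamma(\rho)$ into $\Gamma(\rho')$, is multiplicative by (2), commutes with $\Phi$, and sends $1_K$ to $1_{\phi^{-1}(K)}$. It preserves zero and orthogonal suprema pointwise. Substitution in (1) shows that identities and composition are respected. ∎

## 5. The bundle of lines

Let $(S,Z,\Phi)$ be a Steinberg semigroup, and let $X$ be the Stone space of $Z$. For $x\in X$, define the *germ* $a_x$ of $a\in S$ by
$$a_x=b_x\iff az=bz\text{ for some }z\in x.$$
Germs at different points are regarded as distinct. The set of $x$ with $a_x=b_x$ is open. For $t\in S$, $d\in D$ and $n\in N$, the germs $(ta)_x$, $(ad)_x$ and $(P_na)_x$ depend on $a$ only through $a_x$. If $z\in Z\setminus x$, then $zy=0$ for some $y\in x$. Hence

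$$(az)_x=\begin{cases}a_x&z\in x,\\0_x&z\notin x.\end{cases}\tag{3}$$

For $n\in N$, write $X_n=X_{n^*n}$. A **line** at $x$ is a set of the form
$$[n,x]=\{a_x:a\in nD\},\qquad n\in N,\ x\in X_n.$$
It contains $0_x$ and $n_x$. These differ, since $nz=0$ with $z\in x$ would give $0=n^*nz\in x$.

**Lemma 5.**

1. *For $x\in X_n$, the germ $(P_na)_x$ equals $a_x$ if $a_x\in[n,x]$, and equals $0_x$ otherwise.*
2. *Every nonzero germ lies on exactly one line. If $a\in nD$ and $a_x\ne0_x$, then $x\in X_n$ and that line is $[n,x]$.*
3. *The set where $[m,x]=[n,x]$ is clopen in $X_m\cap X_n$.*

*Proof.* (1) The first case holds because $P_n$ fixes $nD$. By Lemma 1(4) and (3), $(P_na)_x$ is always $a_x$ or $0_x$. It lies in $[n,x]$, which gives the second case.

(2) If $a\in nD$ and $a_x\ne0_x$, then $a=an^*n$ forces $x\in X_n$. As $S=ND$, this proves existence.

For uniqueness, suppose that a nonzero germ $(md)_x\in[m,x]$ also lies in $[n,x]$. Then $(P_nm)d=P_n(md)$ has nonzero germ at $x$, and hence so does $P_nm$. By (1), $m_x\in[n,x]$, so $[m,x]\subseteq[n,x]$. Symmetry gives equality.

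(3) Write $P_nm=me$ with $e\in Z$. By (1) and (2), the lines agree exactly when $(me)_x\ne0_x$, that is, when $x\in X_e$. ∎

Let $G$ be the set of all lines, and put
$$C=\{(g,c):g\in G,\ c\in g\},\qquad \rho(g,c)=g.$$

**Multiplication.** For $x\in X_n$, set $nx=\{z\in Z:n^*zn\in x\}$. The map $z\mapsto n^*zn$ is a lattice homomorphism preserving $0$: it is multiplication by $nn^*$, followed by an isomorphism $Znn^*\to Zn^*n$. So $nx$ is a prime filter containing $nn^*$, and it depends continuously on $x$. Directly from the definition, $m(nx)=(mn)x$, with either side defined exactly when the other is. Also $zx=x$ for $z\in x$.

By (3) and the identity $za=a(n^*zn)$ on $nD$,

$$nx=\{z\in Z:(za)_x=a_x\text{ for all }a_x\in[n,x]\}.\tag{4}$$

Thus $nx$ depends only on the line. We give $[n,x]$ source $x$ and range $nx$.

For $a\in mD$, $b\in nD$ and $x\in X_{mn}$, define

$$([m,nx],a_{nx})\,([n,x],b_x)=([mn,x],(ab)_x).\tag{5}$$

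The germ $(ab)_x$ depends on $b$ only through $b_x$. If $az=a'z$ with $z\in nx$, then (4) gives $(ab)_x=(azb)_x=(a'b)_x$. So it depends on $a$ only through $a_{nx}$. Lemma 1(1) gives $mDnD=mnD$, so $[mn,x]$ is precisely the set of all such products of germs from the two lines. Hence (5) is well defined, on $G$ as well as on $C$.

Associativity is inherited from $S$. For any $z\in x$, the units at $x$ are
$$[z,x]=\{d_x:d\in D\}\in G,\qquad 1_x=([z,x],z_x)\in C.$$
The element $([n,x],n_x)$ has inverse $([n^*,nx],(n^*)_{nx})$. Thus $G$ is a groupoid, $C$ is a category, and $\rho$ is a functor, bijective on units, with an invertible element in every fibre. The elements $0_g=(g,0_x)$, for $g$ a line at $x$, are absorbing and are not units.

**Topology.** For $n\in N$ and $a\in nD$, define *charts* on $X_n$ by
$$\gamma_n(x)=[n,x],\qquad\gamma_{n,a}(x)=([n,x],a_x).$$
Their images cover $G$ and $C$. By Lemma 5(3), any two charts into the same set agree on an open set. The images of open sets under charts therefore form bases of topologies in which the charts are open embeddings.

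The charts $\gamma_z$ identify $X$ with the open set $G^0$. The source map of $G$ and the map $\rho$ are local homeomorphisms. All structure maps are continuous, because they take charts to charts: multiplication is (5), the range of $\gamma_n(x)$ is $nx$, its inverse is $\gamma_{n^*}(nx)$, and zeros and units are given by $\gamma_{n,0}$ and $\gamma_{z,z}$.

Put $G_n=\gamma_n(X_n)$. This is a compact open slice, and its compact open subsets are the $G_{nz}$ with $z\in Z$. So the $G_n$ form a basis, and $G_mG_n=G_{mn}$. Lines at different points are separated using $X$. Distinct lines at the same point are separated using Lemma 5(3). Hence $G$ is Hausdorff, and $\rho$ is an ample category bundle.

**Proposition 6.** *$S\cong\Gamma(\rho)$ as Steinberg semigroups.*

*Proof.* For a line $g$ at $x$, put $\hat a(g)=(g,a_x)$ if $a_x\in g$, and $\hat a(g)=0_g$ otherwise. Lemma 5(1) says that

$$\hat a\circ\gamma_n=\gamma_{n,P_na},\tag{6}$$

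so $\hat a$ is continuous. If $a\in nD$, then $\hat a$ is supported in $G_n$ by Lemma 5(2). Thus $\hat a\in\Gamma(\rho)$.

*Structure.* For $a\in mD$ and $b\in nD$, both $\hat a\hat b$ and $\widehat{ab}$ vanish off $G_{mn}$. They agree on $G_{mn}$ by (2) and (5). We have $\hat z=1_{X_z}$, so $Z$ maps onto the characteristic sections. The germs of $\Phi(a)$ lie on unit lines, and $P_z\Phi(a)=P_za$ for $z\in Z$. Hence $\widehat{\Phi(a)}=\hat a|_{G^0}$.

*Injectivity.* If $\hat a=\hat b$, then $a_x=b_x$ for all $x$, since each nonzero germ lies on a line. Choose $z\in Z$ with $az=a$ and $bz=b$. Compactness of $X_z$ gives $z=z_1\vee\dots\vee z_k$ with $az_i=bz_i$. Lemma 2 now gives $a=b$.

*Surjectivity.* First, the image is closed under orthogonal suprema. Indeed, if $\hat a\perp\hat b$, the witnesses come from $Z$, so injectivity gives $a\perp b$. With $c=a\vee b$, we have $\hat a\vee\hat b\le\hat c$. Therefore $\hat a\vee\hat b=\widehat{cz}$ for some $z\in Z$.

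Now let $f\in\Gamma(\rho)$. By Lemma 3, it is supported in a compact open slice $U$. Each value of $f$ is a value of some $\hat a$, and then $f=\hat a$ nearby. So $U$ has a finite partition into sets $G_{n_i}$ on which $f=\hat a_i$. Replacing $a_i$ by $P_{n_i}a_i$ makes $\hat a_i=f|_{G_{n_i}}$. Thus $f$ is obtained from the $\hat a_i$ by successive orthogonal suprema, and lies in the image.

Finally, a semigroup isomorphism matching the sets $Z$ preserves $\le$, $\perp$ and suprema in both directions. ∎

## 6. Morphisms

**Proposition 7.** *Every morphism $\pi:\Gamma(\rho)\to\Gamma(\rho')$ is induced by a unique Pierce morphism.*

*Proof.* Note that $\pi$ maps $N$ into $N'$, preserves $*$, and satisfies $\pi(P_na)=P_{\pi(n)}\pi(a)$. It restricts to a lattice homomorphism on $Z$, because $y\vee z$ is an orthogonal join $y\vee w$ with $w\le z$.

*Uniqueness.* Suppose that $(\beta,\phi)$ induces $\pi$. As $\beta$ preserves zeros and invertibles,

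$$\phi^{-1}(U_n)=U_{\pi(n)}\qquad(n\in N).\tag{7}$$

The $U_n$ form a basis of the Hausdorff space $G$, so (7) determines $H$ and $\phi$. Then (1) determines $\beta$.

*Construction of $\phi$.* Let $H=\bigcup_{n\in N}U_{\pi(n)}$. This is an open subgroupoid by Proposition 4. Fix $h\in U_{\pi(n)}$. The set
$$x=\{z\in Z:\mathsf s(h)\in U_{\pi(z)}\}$$
is a prime filter containing $n^*n$. By Stone duality it is a point of $\mathsf s(U_n)$. Let $g\in U_n$ be the arrow with source $x$. We claim that

$$a(g)=b(g)\quad\Longrightarrow\quad\pi(a)(h)=\pi(b)(h).\tag{8}$$

Indeed, $a$ and $b$ agree near $g$, so $P_{nz}a=P_{nz}b$ for some $z\in x$. Apply $\pi$ and evaluate at $h\in U_{\pi(nz)}$.

For $m\in N$, the section $P_mn$ agrees at $g$ with $n$ if $g\in U_m$, and with $0$ otherwise. By (8), its image $\pi(n)|_{U_{\pi(m)}}$ is nonzero at $h$ exactly in the first case. Therefore
$$g\in U_m\iff h\in U_{\pi(m)}.$$
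This characterizes $g$ independently of $n$. Setting $\phi(h)=g$ gives (7).

*Properties of $\phi$.* Equation (7) makes $\phi$ continuous. It also makes $\phi$ proper, since a compact subset of $G$ is closed and is covered by finitely many $U_n$.

Let $h_1,h_2\in H$ be composable. By (7), $\phi(h_1h_2)\in U_{n_1}U_{n_2}$ for all basic neighbourhoods $U_{n_i}$ of $\phi(h_i)$. In particular, these products are nonempty. As $G$ is Hausdorff and its operations are continuous, $\phi(h_1)\phi(h_2)$ is defined and equals $\phi(h_1h_2)$. So $\phi$ is a functor.

Let $y\in H^0$, and let $g\in U_n$ have source $\phi(y)$. Then $y\in\phi^{-1}(U_{n^*n})=\mathsf s(U_{\pi(n)})$. The slice $U_{\pi(n)}=\phi^{-1}(U_n)$ therefore contains exactly one arrow with source $y$, and its image must be $g$. So $\phi$ is star-bijective.

*Construction of $\beta$.* Define
$$\beta(h,a(\phi(h)))=\pi(a)(h).$$
This is well defined by (8). It is continuous because, on the open set of pairs $(h,c)$ with $c\in a(G)$, it equals $\pi(a)(h)$. Taking $a=0$ and $a\in Z$, and using (7), shows that it preserves zeros and units.

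Given composable pairs $(h_1,c_1)$ and $(h_2,c_2)$, choose $U_{n_i}\ni\phi(h_i)$ and sections $a_i=P_{n_i}a_i$ through $c_i$. Then $\pi(a_i)$ is supported in $U_{\pi(n_i)}\ni h_i$. Applying (2) in both bundles gives
$$\beta(h_1h_2,c_1c_2)=\pi(a_1a_2)(h_1h_2)=\beta(h_1,c_1)\beta(h_2,c_2).$$

Finally, every $a$ equals $P_na$ for some $n$, so $\pi(a)$ vanishes off $H$. Thus (1) holds. ∎

Propositions 4, 6 and 7 show that $\Gamma$ is an essentially surjective, fully faithful functor. This proves the first equivalence.

## 7. Rings

**Lemma 8.** *If $(A,S,Z,\Phi)$ is a Steinberg ring, then $(S,Z,\Phi|_S)$ is a Steinberg semigroup whose orthogonal suprema are sums.*

*Proof.* Since $0\perp a$ for all $a\in S$, (A6) holds and Lemma 1 applies. Let $a\perp b$, and choose $c$ with $a,b<c$. Then $a,b\in cD$. As $D$ is an additive group, $a+b\in cD\subseteq S$.

Choose $z,w\in Z$ with $az=a$, $bz=0$ and $bw=b$. Replacing $w$ by $w-wz$, we may assume $zw=0$. Then $(a+b)z=a$ and $(a+b)w=b$, so $a+b$ is an upper bound. If $a=ty$ and $b=ty'$ with $t\in S$ and $y,y'\in Z$, then
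$$a+b=t(yz+y'w)\le t.$$
This proves (A7). Ring distributivity gives (A8), and $z-y$ is the complement required in (A9). ∎

In particular, morphisms of Steinberg rings restrict to morphisms of Steinberg semigroups.

**$\mathcal C$ is a functor.** Let $\rho$ be an ample ringoid bundle. A compact set can be covered by finitely many disjoint compact open slices, so each member of $\mathcal C(\rho)$ is a finite sum from $\Gamma(\rho)$. Convolution therefore involves only finite sums, and is the biadditive extension of the product of $\Gamma(\rho)$. Hence $\mathcal C(\rho)$ is a ring.

Identities (A1) and (A2) extend additively in $a$. The characteristic sections are closed under the required sums and differences. If $a\perp b$, Lemma 3 puts both supports in one $U_n$, and then $a,b<n$. Thus $\mathcal C(\rho)$ is a Steinberg ring.

For additive $\beta$, the map (1) is additive and restricts to a morphism on $\Gamma(\rho)$. It is therefore a morphism of Steinberg rings.

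**$\mathcal C$ is fully faithful.** Let $\pi:\mathcal C(\rho)\to\mathcal C(\rho')$ be a morphism. By Proposition 7, its restriction to $\Gamma(\rho)$ is induced by a unique $(\beta,\phi)$. Two elements of one fibre are values of sections $a,b$ supported in a common compact open slice. Applying (1) to $a$, $b$ and $a+b$ shows that $\beta$ is additive. Then (1) holds on all of $\mathcal C(\rho)$ by additivity.

**$\mathcal C$ is essentially surjective.** Given a Steinberg ring, form the bundle of lines $\rho$ of $S$. Define germs of elements of $A$ as before. The germs at $x$ form an abelian group. Each line is a subgroup, because $nD$ is an additive group. Addition and negation are continuous, since
$$\gamma_{n,a}\pm\gamma_{n,b}=\gamma_{n,a\pm b}.$$
Products distribute over sums by (5). Thus $\rho$ is an ample ringoid bundle.

For $a\in A$, define $\hat a$ by (6), with $P_na=n\Phi(n^*a)$. Each $P_n$ is additive. So if $a=\sum a_i$ with $a_i\in S$, the formula gives $\sum\hat a_i$ on every chart. Hence $a\mapsto\hat a$ is a well-defined additive extension of the isomorphism $S\to\Gamma(\rho)$. These semigroups generate their rings additively, so the extension is a surjective ring homomorphism $A\to\mathcal C(\rho)$ that commutes with $\Phi$.

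It remains to prove injectivity. Identifying the fibre over $g$ with the set of germs $g$, we have
$$a_x=\sum_{\mathsf s(g)=x}\hat a(g)\qquad(a\in A,\ x\in X).$$
For $a\in S$ this is Lemma 5(2), and both sides are additive. Thus $\hat a=0$ implies that every germ of $a$ vanishes. As $a$ is a finite sum from $S$, there is $z\in Z$ with $az=a$. By compactness of $X_z$, we can write $z$ as an orthogonal sum $z_1+\dots+z_k$ in $Z$ with every $az_i=0$. Hence $a=0$.

This proves the second equivalence and completes the proof of the theorem. ∎
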